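\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\FF}{\mathcal F}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\ext}{{\textstyle\wedge^2}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[prop]{Remark}

\begin{document}

\title[Multi black-holes in all dimensions]{Causal domains of AdS-isometry groups:\\ multi black-holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi black-hole attached to a discrete group $\Gamma$ of isometries of anti-de Sitter space can be defined by the domain $D(\Gamma)$ where the Killing fields of $\Gamma$ are spacelike, by the domain $C(\Gamma)$ of points not causally related to their translates, or by the invisible domain of the limit set. Barbot compared these definitions in dimension $3$. We compare them for non-elementary groups in every dimension. The components of $C(\Gamma)$ are always the invisible domains. They are components of $D(\Gamma)$ in dimensions $3$ and $4$, and in all dimensions if the limit set is a Cauchy sphere. The bound $4$ is optimal. For groups which do not split we determine $D(\Gamma)$ exactly. It can have other components already in dimension $3$, which corrects the three-dimensional theorem.
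\end{abstract}

\maketitle

\section{Introduction}

In the physics literature, a multi black-hole is the quotient by a discrete group $\Gamma$ of a region of anti-de Sitter space where the Killing fields generating the elements of $\Gamma$ are all spacelike \cite{BHTZ,ABBHP,ABH}. The interior of the set of points with this property is the \emph{absolute causal domain} $D(\Gamma)$. In \cite{ba1,ba2}, Barbot introduced two other domains. The \emph{standard causal domain} $C(\Gamma)$ is the interior of the set of points causally related to none of their translates. The \emph{invisible domain} $E(\Lambda)$ consists of the points causally related to no point of the limit set $\Lambda$. Theorem 8.2 and Corollary 8.4 of \cite{ba2} assert that in dimension $3$ the three domains coincide when $\Gamma$ is admissible and not cyclic. This identifies the multi black-holes of the physicists with the spacetimes $\Gamma\backslash E(\Lambda)$. It also says that they have no \emph{inner region}: unlike the rotating BTZ black-hole, they cannot be continued across the boundary of $E(\Lambda)$ inside $D(\Gamma)$.

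The present paper decides how far this comparison extends. Let $\Gamma\subset\SO_0(2,n)$ be admissible and non-elementary (Definition~\ref{def.adm}), acting on the anti-de Sitter space of dimension $n+1\geq3$. We do not assume that $\Gamma$ is finitely generated, irreducible or convex cocompact. We prove the following.

\smallskip
-- \emph{In every dimension, the connected components of $C(\Gamma)$ are the invisible domains of the limit sets of $\Gamma$} (Theorem~\ref{thm.C}).

\smallskip
-- \emph{In dimensions $3$ and $4$, $E(\Lambda)$ is a connected component of $D(\Gamma)$, and $D(\Gamma)=C(\Gamma)$ if $\Lambda$ is connected. In every dimension, $D(\Gamma)=C(\Gamma)$ if $\Lambda$ is a topological $(n-1)$-sphere} (Theorem~\ref{thm.inner}).

\smallskip
-- \emph{In every dimension $\geq5$, there are Zariski dense groups for which $E(\Lambda)$ is not a component of $D(\Gamma)$. One can even make $D(\Gamma)$ contain any given compact set} (Theorem~\ref{thm.ex}).

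\smallskip
-- \emph{In every dimension, if $\Gamma$ is not split, $D(\Gamma)$ is given by an explicit formula in terms of the limit flags of $\Gamma$ and of one number $r(\Gamma)\in[0,1)$. If $r(\Gamma)=0$, then $D(\Gamma)=C(\Gamma)$} (Theorem~\ref{thm.D}).

\smallskip
The dimension threshold comes from linear algebra. An inner region forces any three pairwise transverse limit photons to be linearly independent, and three independent planes do not fit in $\R^{2,2}$ or $\R^{2,3}$.

\subsection{The three-dimensional theorem}
The statement one would like is that $D(\Gamma)=C(\Gamma)$ for every non-elementary group in every dimension. It is false, and it is false already for some free groups in dimension $3$ (Theorem~\ref{thm.ex}). So Theorem 8.2 of \cite{ba2} needs a correction. Its proof assumes $C(\Gamma)\neq D(\Gamma)$ and picks a point of $D(\Gamma)$ on the boundary of $C(\Gamma)$. There is no such point if the extra points lie in other components of $D(\Gamma)$. What that argument addresses is the absence of inner regions, which is true, and which is what matters for black-holes. We do not use it below. The exact form of $D(\Gamma)$ in dimension $3$ is given in Remark~\ref{rk.dim3}.

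\subsection{Earlier work}
The absence of inner regions was first argued, heuristically and for a spinning wormhole, in \cite[\S7]{ABH}. Cyclic groups in dimensions $3$ and $4$ are studied in \cite{HP}. A higher-dimensional theory of multi black-holes is suggested in \cite[\S6.3]{ba3}. For Anosov groups with negative limit set, the proper action on $E(\Lambda)$ is known from \cite{BM,DGK}, and Sma\"i \cite{Smai} showed that the quotient is strongly causal and contains a black-hole unless $\Lambda$ is an $(n-1)$-sphere. We know of no earlier result on $D(\Gamma)$ for non-elementary groups above dimension $3$. The theorem of \cite{ba2} on strongly causal conformal boundaries was extended to arbitrary spacetimes by Chru\'sciel \cite{Ch}, and we do not return to it.

Several of our tools are borrowed. The use of invariant cones follows \cite{Be2,DGK}. The products $ah^mc^{-1}$ and the Schottky estimates are in the spirit of Benoist \cite{Be1}; for Zariski dense groups, $r(\Gamma)$ is the lower slope of his limit cone. The idea behind Lemma~\ref{lem.photon}, which is to iterate a point orthogonal to a fixed point, comes from \cite[\S8]{ba2}.

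We do not treat elementary groups. In dimension $4$, ``non-elementary'' cannot be weakened to ``non-cyclic'' (Remark~\ref{rk.elem}). For split groups, which occur only in dimension $\geq5$, we describe $C(\Gamma)$ but not $D(\Gamma)$.

\section*{Notations}

\begin{itemize}
\item $V=\R^{2,n}$, with $n\geq2$, carries a form $\ps{\cdot}{\cdot}$ with two negative squares, and $|v|^2=\ps vv$. The \emph{index} of a non-degenerate subspace is its number of negative squares. We write $\beta^*$ for the adjoint of an endomorphism $\beta$, and $\|\cdot\|$ for auxiliary Euclidean norms. We put $G=\SO_0(2,n)$.

\item $\AdS=\{|x|^2=-1\}$ has dimension $n+1$. Two points $x,y$ are joined by a spacelike geodesic if and only if $\ps xy<-1$. Two distinct points of the universal covering are not causally related if and only if they are joined by a spacelike geodesic.

\item $\Ein$ is the space of isotropic rays, and $\overline{\Ein}$ is its image in $P(V)$. We use the same letter for a point and for a vector representing it. A closed subset $\Lambda\subset\Ein$ is \emph{achronal} if $\ps pq\leq0$ for all $p,q\in\Lambda$. Its invisible domain is the open set
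\[E(\Lambda)=\{x\in\AdS:\ \ps xp<0\ \text{ for all } p\in\Lambda\}.\]

\item A \emph{photon} is a totally isotropic plane $P$. The form is positive semi-definite on $P^\perp$, with kernel $P$; in particular $P^\perp$ does not meet $\AdS$. Two photons are \emph{transverse} if $P\cap P'=0$, or equivalently if the pairing between them is non-degenerate.

\item A \emph{flag} is a pair $F=(p,P)$, where $P$ is a photon and $p$ is a line in $P$. Two flags $F,F'$ are \emph{transverse} if $\ps p{p'}\neq0$ and $P,P'$ are transverse. We then put, for $0\leq s<1$,
\[A_{p,p'}(v)=-\frac{2\ps vp\ps v{p'}}{\ps p{p'}},\qquad
Q^s_{F,F'}(v)=(1-s^2)A_{p,p'}(v)+s^2\big(|w|^2-|v|^2\big),\]
where $w$ is the projection of $v$ on the positive definite space $(P+P')^\perp$.

\item We often use the following fact: an indefinite quadratic form which is non-negative on an open subset of $\AdS$ is positive there.
\end{itemize}

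\section{Admissible groups and limit sets}

\begin{defin}\label{def.adm}
A subgroup $\Gamma\subset G$ is admissible if it is discrete, torsion-free, and there is $x_0\in\AdS$ with $\ps{x_0}{\gamma x_0}\leq0$ for all $\gamma\in\Gamma$. It is non-elementary if no finite index subgroup preserves a non-zero totally isotropic subspace. It is split if some finite index subgroup preserves a subspace $U$ such that $U$ and $U^\perp$ are both lorentzian of dimension $\geq3$.
\end{defin}

Split groups exist only for $n\geq4$. If $\Gamma$ preserves an achronal set containing two non-orthogonal points $p,q$, one can take $x_0$ proportional to $p+q$. Hence the non-abelian admissible groups of \cite{ba2} are admissible in our sense. They are non-elementary, since their two projections to $\mathrm{PSL}(2,\R)$ are non-elementary Fuchsian groups.

\emph{Until the end of \S\ref{sec.inner}, $\Gamma$ is admissible and non-elementary.} Every invariant subspace $U$ is then non-degenerate, since $U\cap U^\perp$ is invariant and totally isotropic. A \emph{negative cone} is a non-zero invariant closed convex cone $K\subset V$ such that $\ps v{v'}\leq0$ for all $v,v'\in K$.

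\begin{lem}\label{lem.cone}
If $y$ is in the relative interior of a negative cone $K$, then $\ps yv<0$ for every non-zero $v\in K$. In particular $K\cap-K=0$. Moreover, there is a negative cone whose span has index $2$.
\end{lem}

\begin{proof}
The linear form $\ps\cdot v$ is non-positive on $K$, and it is non-zero on the span of $K$, which is non-degenerate. This gives the first two claims.

The orbit $\Gamma x_0$ generates a negative cone; let $U$ be its span. If $U$ has index $1$, then $\Gamma$ preserves the time orientation of $U$. Since $\Gamma\subset G$, it also preserves that of $U^\perp$, and we add to our cone the closed future cone of $U^\perp$.
\end{proof}

A \emph{limit map} is a non-zero endomorphism $\beta=\lim t_k\gamma_k$, with $\gamma_k\in\Gamma$, $t_k>0$ and $t_k\to0$. Then $\beta^*=\lim t_k\gamma_k^{-1}$ is also a limit map, and $\beta^*\beta=0$. So the image of $\beta$ is an isotropic line or a photon, and its kernel is the orthogonal of the image of $\beta^*$.

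\begin{defin}
We denote by $\Lb\subset\overline{\Ein}$ the set of images of the limit maps of rank one. A limit set of $\Gamma$ is a closed invariant achronal subset of $\Ein$ which projects bijectively onto $\Lb$.
\end{defin}

The set $\Lb$ is compact, invariant, and unchanged by passing to a finite index subgroup. It may be empty, and $E(\emptyset)=\AdS$. A limit map of rank one has the form
\begin{equation}\label{eq.beta}
\beta=-\ps\cdot{p_-}\,p_+,\qquad p_\pm\in\Lb .
\end{equation}

\begin{lem}\label{lem.limit}
$\Gamma$ has a limit set. For every limit set $\Lambda$, the domain $E(\Lambda)$ is non-empty and connected, and the vectors $p_\pm$ in \eqref{eq.beta} can be chosen in $\Lambda$. Hence $\ps x{\beta x}<0$ for $x\in E(\Lambda)$ and $\beta$ of rank one.
\end{lem}

\begin{proof}
Let $K$ be a negative cone whose span $U$ has index $2$. A limit map vanishes on the definite space $U^\perp$ and preserves $K$, so its image meets $K\setminus0$. By Lemma~\ref{lem.cone}, the rays of $K$ lying over $\Lb$ form a limit set.

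Let $\Lambda\neq\emptyset$ be any limit set. It generates a negative cone, and a relative interior point $y$ of this cone gives a point of $E(\Lambda)$. For $x,x'\in E(\Lambda)$ and $t$ large, the broken line through $x$, $x+ty$, $x'+ty$, $x'$ lies in the cone over $E(\Lambda)$. So $E(\Lambda)$ is connected. Finally, choose the signs in \eqref{eq.beta} so that $p_-\in\Lambda$, and take $p\in\Lambda$ with $\ps p{p_-}<0$. Then $\beta p$ belongs to $\Lambda$ and is a positive multiple of $p_+$.
\end{proof}

An endomorphism is \emph{proximal} if it has only one eigenvalue of maximal modulus, counted with multiplicity. This is an open condition, satisfied by the maps of rank one with non-zero trace.

\begin{lem}\label{lem.min}
Assume that $\Gamma$ is not split and that $\Lb\neq\emptyset$. Then $\Gamma$ acts minimally on $\Lb$, has exactly two limit sets $\pm\Lambda$, and contains a proximal element.
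\end{lem}

\begin{proof}
Let $U(p)$ be the span of $\Gamma p$, and let $\beta=\lim t_k\gamma_k$ be as in \eqref{eq.beta}. Both $\beta$ and $\beta^*$ preserve the non-degenerate spaces $U(p_\pm)$, whence $U(p_+)=U(p_-)$. For $q\in\Lb$, the space $U(q)$ is indefinite, and it has dimension $\geq3$ because $\Gamma$ is non-elementary. As $\Gamma$ is not split, $U(q)$ is not orthogonal to $U(p_-)$. So $\ps{gq}{p_-}\neq0$ for some $g\in\Gamma$, and $\gamma_kgq\to p_+$ in $P(V)$. This proves minimality.

The intersection of two limit sets projects to a closed invariant set, so they are equal or opposite. Lastly, for $q=p_+$ the map $\beta g$ has non-zero trace, so $\gamma_kg$ is proximal for large $k$.
\end{proof}

\section{Causal domains of isometries}

\subsection{The Killing field of an element}
For $\gamma\in\Gamma$, let $V_+$ be the sum of the generalized eigenspaces of the positive eigenvalues, and let $W=V_+^\perp$ be the sum of the other ones.

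\begin{lem}
$W$ is positive definite.
\end{lem}

\begin{proof}
The restriction of $\gamma$ to $V_+$ is an exponential. So if $W$ had index $1$, then $\gamma$ would preserve its future cone, and would have a positive eigenvalue on $W$.

If $W$ had index $2$, then $V_+$ would be definite and $\gamma$ would be trivial on it. The component $w$ of $x_0$ in $W$ would then satisfy $\ps w{\gamma^kw}\leq0$ for all $k$, with strict inequality for $k=0$. But the characteristic polynomial of $\gamma|_W$ has no root in $[0,\infty)$, so it divides a polynomial $\sum c_kt^k$ with positive coefficients. This gives $\sum c_k\ps w{\gamma^kw}=0$, a contradiction.
\end{proof}

Therefore $\gamma=\exp X_\gamma$, where $X_\gamma\in\mathfrak{so}(2,n)$ has real eigenvalues on $V_+$ and rotation angles in $[-\pi,\pi]$ on $W$. The only ambiguity comes from the angles $\pm\pi$, and it does not affect the quadratic form $Q_\gamma(v)=|X_\gamma v|^2$.

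\begin{defin}
For $\gamma\neq1$, put $C(\gamma)=\{x\in\AdS:|\gamma x-x|^2>0\}$ and $D(\gamma)=\{x\in\AdS:Q_\gamma(x)>0\}$. The standard causal domain $C(\Gamma)$ and the absolute causal domain $D(\Gamma)$ are the interiors of $\bigcap_{\gamma\neq1}C(\gamma)$ and $\bigcap_{\gamma\neq1}D(\gamma)$.
\end{defin}

Note that $x\in C(\gamma)$ means $\ps x{\gamma x}<-1$. Both domains are invariant under $\Gamma$ and under $x\mapsto-x$.

The eigenvalues of $\gamma$ have moduli $e^{\pm\lambda}$, $e^{\pm\mu}$ and $1$, with $\lambda\geq\mu\geq0$. It is proximal if $\lambda>\mu$. It then has attracting and repelling eigenvectors $p_\pm$, which we normalize by $\ps{p_+}{p_-}=-1$. Its \emph{Lorentz part} is its restriction to $\{p_+,p_-\}^\perp\simeq\R^{1,n-1}$, which is elliptic (possibly trivial), parabolic or hyperbolic.

In the last case $\lambda>\mu>0$, and $\gamma$ is called \emph{loxodromic}. Let $q_\pm$ be eigenvectors for $e^{\pm\mu}$ with $\ps{q_+}{q_-}=-1$. The attracting and repelling flags $F_\pm(\gamma)=(p_\pm,P_\pm)$, where $P_\pm=\R p_\pm\oplus\R q_\pm$, are transverse. For $v=ap_++bp_-+cq_++dq_-+w$ we have
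\[|v|^2=-2ab-2cd+|w|^2,\qquad A_{p_+,p_-}(v)=2ab,\qquad Q^s_{F_+,F_-}(v)=2ab+2s^2cd .\]
Since $Q_\gamma(v)=2ab\lambda^2+2cd\mu^2+|X_\gamma w|^2$, we get
\begin{equation}\label{eq.lox}
0\leq Q_\gamma(v)-\lambda^2\,Q^{\mu/\lambda}_{F_+,F_-}(v)\leq\pi^2|w|^2 .
\end{equation}

\subsection{Invisible domains are causal}

\begin{prop}\label{prop.cyclic}
For every limit set $\Lambda$ and every $\gamma\neq1$ in $\Gamma$, we have $E(\Lambda)\subset C(\gamma)\cap D(\gamma)$. If $\gamma$ is not proximal, then $D(\gamma)=\AdS$, except possibly in two cases:
\begin{enumerate}
\item[(a)] $\lambda=\mu>0$ and $\gamma$ has a Jordan block for $e^\lambda$. Then $\gamma^m/(me^{m\lambda})$ tends to a limit map $\beta$ of rank one, and $x\in D(\gamma)$ whenever $\ps x{\beta x}\leq0$.
\item[(b)] $\lambda=0$ and the unipotent part of $\gamma$ has exactly one non-trivial Jordan block, which has size $3$.
\end{enumerate}
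\end{prop}

\begin{proof}
Write $X=X_\gamma$. A positive definite invariant subspace contributes non-negatively to $|Xx|^2$ and to $|\gamma x-x|^2$, and the limits of the normalized powers of $\gamma$ vanish on it. We may thus discard the component of $x$ in such a subspace, in particular in $W$. The remaining vector satisfies $|x|^2<0$.

\smallskip\noindent\emph{Case $1$: $\lambda>\mu$.} Write $x=ap_++bp_-+y$. Lemma~\ref{lem.limit}, applied to $\lim e^{-m\lambda}\gamma^m$, gives $ab>0$ on $E(\Lambda)$. If $\mu>0$, then
\[|Xx|^2=2ab(\lambda^2-\mu^2)+(2ab+2cd)\mu^2>0 .\]
The same formula holds for $|\gamma x-x|^2$, with $2\cosh\lambda-2$ and $2\cosh\mu-2$ in place of $\lambda^2$ and $\mu^2$. If $\mu=0$, the Lorentz part fixes a non-zero causal vector. The vectors $Xy$ and $\gamma y-y$ are orthogonal to it, hence have non-negative norm, and we conclude again from $ab>0$.

\smallskip\noindent\emph{Case $2$: $\lambda=\mu>0$.} The generalized eigenspaces $P_\pm$ of $e^{\pm\lambda}$ are transverse photons, so we may assume $x=x_++x_-$ with $x_\pm\in P_\pm$. On $P_\pm$ we have $X=\pm\lambda+N$, where $N$ is skew and $N^2=0$. One computes
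\begin{align*}
|Xx|^2&=-\lambda^2|x|^2-4\lambda\ps{Nx_+}{x_-},\\
|\gamma x-x|^2&=-(2\cosh\lambda-2)|x|^2-4\sinh\lambda\,\ps{Nx_+}{x_-}.
\end{align*}
Both are positive if $N=0$. Otherwise we are in case (a), with $\beta x=Nx_+$. Then $\ps{Nx_+}{x_-}=\ps x{\beta x}$, which is negative on $E(\Lambda)$.

\smallskip\noindent\emph{Case $3$: $\lambda=0$.} Let $N$ be equal to $X$ on $V_+$ and to $0$ on $W$. It is nilpotent, and it is non-zero because $\Gamma$ is discrete and torsion-free. Let $j$ be maximal with $N^j\neq0$. Then $\gamma^m/m^j\to N^j/j!$ as $m\to\pm\infty$.

Let $K$ be a negative cone whose span has index $2$. The map $N$ vanishes on $K^\perp$, so the form $\ps y{N^jy'}$ is not zero on $K\times K$. Since $\ps y{\gamma^my'}\leq0$ there for all $m\in\mathbb Z$, the integer $j$ is even and $\ps y{N^jy}<0$ for some $y\in K$. The vectors $N^iy$ with $j/2<i\leq j$ span a totally isotropic space of dimension $j/2$, so $j\leq4$. If $j=4$, then $N^2y$ has negative norm and is orthogonal to the photon spanned by $N^3y$ and $N^4y$, which is impossible. Hence $j=2$, and
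\[|Xx|^2=|\gamma x-x|^2=|Nx|^2=-\ps x{N^2x}.\]

If $N^2$ has rank two, its image is a photon $P$ and its kernel is $P^\perp$. Thus $N^2x\neq0$, so $Nx\in P^\perp\setminus P$ and $|Nx|^2>0$. If $N^2$ has rank one, Lemma~\ref{lem.limit} gives $|Nx|^2>0$ on $E(\Lambda)$. This is case (b). Indeed, Jordan blocks of size $2$ come in pairs of index $2$, and cannot coexist with a block of size $3$.
\end{proof}

\section{The standard causal domain}

\begin{thm}\label{thm.C}
The connected components of $C(\Gamma)$ are the domains $E(\Lambda)$, where $\Lambda$ runs over the limit sets of $\Gamma$. They are contained in $D(\Gamma)$. The action of $\Gamma$ on $E(\Lambda)$ is free and properly discontinuous, and the quotient is strongly causal if $\Lambda\neq\emptyset$.
\end{thm}

\begin{proof}
The domains $E(\Lambda)$ are open, connected, non-empty and pairwise disjoint. They lie in $C(\Gamma)\cap D(\Gamma)$ by Proposition~\ref{prop.cyclic}.

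Let $x\in C(\Gamma)$. Its orbit generates a negative cone $K_x$, and $\ps x{\beta x}\leq0$ for every limit map $\beta$. Take $\beta$ as in \eqref{eq.beta}, and $g\in\Gamma$ such that $gp_+$ is not proportional to $p_-$. The indefinite form $\ps\cdot{gp_+}\ps\cdot{p_-}$ is non-negative on $C(\Gamma)$, because $g\beta$ is a limit map. Hence it is positive there. Every point of $\Lb$ occurs as some $p_-$, so $x$ is orthogonal to no point of $\Lb$.

Let $\Lambda_x$ be the set of rays $p$ over $\Lb$ with $\ps xp<0$. If $p_+\in\Lambda_x$ in \eqref{eq.beta}, then $\beta x$ is a positive multiple of $p_+$. So $\Lambda_x\subset K_x$. It follows that $\Lambda_x$ is achronal and invariant. It is a limit set, and $x\in E(\Lambda_x)$. This proves the first two claims.

Now let $x\in E(\Lambda)$ and let $\beta$ be any limit map. We have $\beta x\neq0$: in rank one by Lemma~\ref{lem.limit}, and in rank two because the kernel is the orthogonal of a photon. Hence the action is proper, and it is free since $\Gamma$ is torsion-free.

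Moreover $\ps x{\beta x}<0$. Otherwise $x$ would be a local maximum of this quadratic form, so that $\beta x+\beta^*x=0$. This contradicts $K_x\cap-K_x=0$. By compactness of the set of limit maps of norm one, $x$ has a neighborhood $O$ such that $\ps y{\gamma y'}<-1$ for all $y,y'\in O$ and all but finitely many $\gamma$. Since $x\in C(\Gamma)$, we can shrink $O$ so that this holds for all $\gamma\neq1$.

If $\Lambda\neq\emptyset$, then $E(\Lambda)$ lies in a simply connected domain $\{\ps\cdot z<0\}$ of $\AdS$, where $z$ is a sum of two non-orthogonal vectors of $\Lambda$. In this domain $y$ and $\gamma y'$ are joined by a spacelike segment, so they are not causally related. The universal covering of $\AdS$ is strongly causal, and therefore so is $\Gamma\backslash E(\Lambda)$.
\end{proof}

\begin{rque}
In \cite{ba2} the causal domains are subsets of the universal covering. The absolute one is the preimage of $D(\Gamma)$, and the standard one projects into $C(\Gamma)$. Conversely, for $\Lambda\neq\emptyset$, lift $\Gamma$ so that it preserves a lift of $E(\Lambda)$. The last paragraph of the proof shows that the preimage of $\pm E(\Lambda)$ lies in the standard domain. So nothing is lost by working in $\AdS$.
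\end{rque}

\section{The absolute causal domain}\label{sec.D}

In this section $\Gamma$ is not split, and $\Lambda$ is a non-empty limit set. Put
\[r(\Gamma)=\inf\{\mu(\gamma)/\lambda(\gamma):\ \gamma\in\Gamma\text{ proximal}\}\in[0,1),\]
and let $\FF$ be the closure of the set of attracting flags of the loxodromic elements of $\Gamma$.

\begin{thm}\label{thm.D}
If $r(\Gamma)=0$, then $D(\Gamma)=C(\Gamma)=E(\Lambda)\cup-E(\Lambda)$. If $r=r(\Gamma)>0$, then $D(\Gamma)$ is the interior of
\[Z=\{x\in\AdS:\ Q^r_{F,F'}(x)\geq0\ \text{ for all transverse }F,F'\in\FF\}.\]
\end{thm}

Let $\Gamma^0$ be the intersection of $\Gamma$ with the identity component of its Zariski closure. It has finite index, so it has the same $\Lb$, $r$ and $\FF$ as $\Gamma$, and Lemma~\ref{lem.min} applies to it. A property holds for \emph{generic} $g$ if it holds on a non-empty Zariski open subset of $\Gamma^0$. Finitely many such properties can be satisfied simultaneously.

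\subsection{Transverse flags}

\begin{lem}\label{lem.gen}
Let $F,F'$ be two flags. Then $gF$ is transverse to $F'$ for generic $g$ in each of the following cases:
\begin{enumerate}
\item $F'$ is in the closure of $\Gamma^0F$;
\item $p,p'\in\Lb$, and $\Gamma^0$ preserves no subspace of signature $(2,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to find one $g$ for the points and one for the photons.

(1) If $p'$ were orthogonal to $\Gamma^0p$, it would be orthogonal to $\Gamma^0p'$, and this orbit would span a totally isotropic subspace. If $P'$ met every $gP$, it would meet every $gP'$. But pairwise intersecting photons have a common line, since $V$ has no totally isotropic subspace of dimension $3$. Both conclusions contradict the assumption that $\Gamma$ is non-elementary.

(2) The points are handled as in (1), by minimality. Assume that $P'$ meets every $gP$. By (1), some $g_1P$ is transverse to $P$. Every $gP'$ meets both $P$ and $g_1P$, so it lies in their sum. The span of $\Gamma^0P'$ is then non-degenerate, has dimension $\leq4$ and contains a photon. So it has signature $(2,2)$.
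\end{proof}

A sequence $\gamma_m$ is \emph{contracting, with flags $F_\pm=(p_\pm,P_\pm)$}, if suitable multiples of $\gamma_m$ and of $\ext\gamma_m$ converge to maps of rank one, with images $p_+$ and $\ext P_+$, and with kernels $p_-^\perp$ and $(\ext P_-)^\perp$. In this situation $\gamma_mF\to F_+$ for every flag $F$ transverse to $F_-$.

If moreover $F_+$ is transverse to $F_-$, the two limits have non-zero trace. Then $\gamma_m$ is loxodromic for large $m$, its flags tend to $F_\pm$, and
\begin{equation}\label{eq.jordan}
\lambda(\gamma_m)=\log\|\gamma_m\|+O(1),\qquad(\lambda+\mu)(\gamma_m)=\log\|\ext\gamma_m\|+O(1).
\end{equation}

The powers of a loxodromic element $h$ are contracting, with flags $F_\pm(h)$. So are the powers of a proximal element whose Lorentz part is parabolic: here $P_\pm$ is spanned by $p_\pm$ and by the isotropic fixed vector of the Lorentz part. In both cases, when $h\in\Gamma^0$, we denote by $\FF(h)$ the closure of $\Gamma^0F_+(h)$. By minimality, every point of $\Lb$ is the point of some flag of $\FF(h)$.

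\begin{prop}\label{prop.key}
Let $h\in\Gamma^0$ be proximal with non-elliptic Lorentz part, and let $s=\mu(h)/\lambda(h)$. Then $Q^s_{F,F'}\geq0$ on $D(\Gamma)$ for all transverse $F,F'\in\FF(h)$.
\end{prop}

\begin{proof}
Write $F_\pm=F_\pm(h)$. For generic $g$ we have $h^mgF_-\to F_+$, so $\FF(h)$ lies in the closure of $\Gamma^0F_-$. By continuity we may assume $F=aF_+$ and $F'=cF_-$, with $a,c\in\Gamma^0$. The sequence $\gamma_m=ah^mc^{-1}$ is contracting, with the transverse flags $F,F'$. By \eqref{eq.jordan}, $\lambda(\gamma_m)\to\infty$ and $\mu(\gamma_m)/\lambda(\gamma_m)\to s$. By \eqref{eq.lox}, the forms $Q_{\gamma_m}/\lambda(\gamma_m)^2$, which are positive on $D(\Gamma)$, converge to $Q^s_{F,F'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.D} when $r(\Gamma)=0$}
We claim that there is a flag $F=(p,P)$, with $p\in\Lambda$, such that
\begin{equation}\label{eq.sign}
\ps x{ap}\ps x{cp}\geq0\quad\text{if $x\in D(\Gamma)$, $a,c\in\Gamma^0$ and $aF$, $cF$ are transverse.}
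\end{equation}

Assume first that no proximal element has an elliptic Lorentz part. Take proximal elements $h_j\in\Gamma^0$ with $\mu(h_j)/\lambda(h_j)\to0$, and such that $F_+(h_j)$ converges to a flag $F$. Apply Proposition~\ref{prop.key} to $aF_+(h_j)$ and $cF_+(h_j)$. In the limit we obtain $A_{ap,cp}\geq0$ on $D(\Gamma)$, which is \eqref{eq.sign}.

Assume now that some proximal $h$ has an elliptic Lorentz part. We show that $A_{q,q'}\geq0$ on $D(\Gamma)$ for all non-orthogonal $q,q'\in\Lambda$; then \eqref{eq.sign} holds for any flag with $p\in\Lambda$. By minimality we may take $q=ap_+(h)$ and $q'=cp_-(h)$. For large $m$, the element $\gamma_m=ah^mc^{-1}$ is proximal, its fixed points $p_\pm^m$ tend to $q$ and $q'$, and $\lambda_m=\lambda(\gamma_m)=m\lambda(h)+O(1)$. Its Lorentz part $g_m$ satisfies
\[\ext\gamma_m\,(p_+^m\wedge y)=e^{\lambda_m}\,p_+^m\wedge g_my .\]
Since $\|\ext\gamma_m\|=O(e^{\lambda_m})$, the $g_m$ are uniformly bounded.

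Let $x\in\AdS$ satisfy $A_{q,q'}(x)<0$, and write $x=a_mp_+^m+b_mp_-^m+y_m$. Then $2a_mb_m\to A_{q,q'}(x)$, and $y_m$ is bounded and timelike for large $m$. For a timelike vector $y$ orthogonal to $p^m_\pm$ we have
\[|X_{\gamma_m}y|^2\leq\tfrac{\pi^2}4\,|g_my-y|^2 .\]
Indeed, on the rotation part this is $\theta^2\leq\frac{\pi^2}4(2-2\cos\theta)$ for $|\theta|\leq\pi$. On a hyperbolic part it follows from $cd>0$ and $\mu^2\leq2\cosh\mu-2$. On a unipotent part the two norms are equal and non-negative. Hence $Q_{\gamma_m}(x)\leq2a_mb_m\lambda_m^2+O(1)$, which tends to $-\infty$. So $x\notin D(\Gamma)$, and the claim is proved.

Let $x\in D(\Gamma)$, and suppose that $\ps x{ap}>0>\ps x{cp}$ for some $a,c\in\Gamma^0$. For generic $g$, the flag $gF$ is transverse to $aF$ and to $cF$, and $\ps x{gp}\neq0$. This contradicts \eqref{eq.sign}. Since $\Gamma^0p$ is dense in $\Lambda$, all the forms $\ps\cdot q\ps\cdot{q'}$ with $q,q'\in\Lambda$ are non-negative on $D(\Gamma)$. They are therefore positive there when $q\neq q'$. Thus $D(\Gamma)\subset E(\Lambda)\cup-E(\Lambda)$, and Theorem~\ref{thm.C} gives the reverse inclusion.\qed

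\subsection{Proof of Theorem~\ref{thm.D} when $r(\Gamma)>0$}
All proximal elements are now loxodromic. Let $h\in\Gamma^0$ be one of them. There are two situations.

\smallskip
(I) $\Gamma^0$ preserves no subspace of signature $(2,2)$. By Lemma~\ref{lem.gen}(2), $\FF(h)$ contains the flags of every contracting sequence of $\Gamma^0$. In particular $\FF=\FF(h)$.

\smallskip
(II) $\Gamma^0$ preserves a subspace $U$ of signature $(2,2)$. Then all photons of $\FF$ lie in $U$, and two transverse ones span $U$. So $Q^s_{F,F'}$ depends only on the points $p,p'$. The photons of $U$ form two rulings, each preserved by $\Gamma^0$, and distinct photons of one ruling are transverse. Hence any two non-orthogonal points of $\Lb$ are the points of two transverse flags of $\FF(h)$.

\smallskip
In both situations, Proposition~\ref{prop.key} gives $Q^{\mu(h)/\lambda(h)}_{F,F'}\geq0$ on $D(\Gamma)$ for all transverse $F,F'\in\FF$. Letting $h$ vary, we get $D(\Gamma)\subset Z$.

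Conversely, let $x$ be interior to $Z$ and let $\gamma\neq1$. We must show that $Q_\gamma(x)>0$. Assume that $\gamma$ is loxodromic, with $s=\mu/\lambda\geq r$. The indefinite form $Q^r_{F_+,F_-}$ is non-negative near $x$, hence positive at $x$. Put $A=A_{p_+,p_-}(x)$. The number
\[Q^s_{F_+,F_-}(x)=(1-s^2)A+s^2(1+|w|^2)\]
is positive if $A\geq0$, and increases with $s$ if $A<0$. So it is positive, and \eqref{eq.lox} concludes. It remains to consider the two exceptional cases of Proposition~\ref{prop.cyclic}.

Case (b) does not occur. Indeed, there $\gamma^m/m^2$ tends to a limit map $\beta$ of rank one, and $\|\ext\gamma^m\|=O(m^2)$. Choose $g\in\Gamma$ so that $g\beta$ has non-zero trace. For large $m$, $g\gamma^m$ is proximal with $\lambda=2\log m+O(1)$ and $\mu=O(1)$. This contradicts $r>0$.

In case (a), write $\beta=-\ps\cdot{p_-}p_+$ with $p_\pm\in\Lambda$. We must exclude $\ps x{p_+}\ps x{p_-}<0$. We may replace $\gamma$ by a power lying in $\Gamma^0$. Its powers are contracting, with flags $F_\pm=(p_\pm,P_\pm)$. Here $P_+$ and $P_-$ are transverse, but $\ps{p_+}{p_-}=0$ because $\beta^2=0$.

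In situation (I), choose $F,F'\in\FF$ transverse to $F_-$ and to $F_+$ respectively. Then $F_m=\gamma^mF\to F_+$ and $F'_m=\gamma^{-m}F'\to F_-$. These two flags are transverse for large $m$, because $\gamma^{2m}F\to F_+$. In situation (II), make the same construction with points only, and complete them to transverse flags $F_m,F'_m\in\FF$.

In both situations the projection $w$ of $x$ associated with $F_m,F'_m$ stays bounded. The points $p_m,p'_m\in\Lambda$ of these flags tend to $p_+,p_-$, and $\ps{p_m}{p'_m}\to0^-$. So $\ps x{p_+}\ps x{p_-}<0$ would imply $Q^r_{F_m,F_m'}(x)\to-\infty$, contrary to $x\in Z$.\qed

\begin{rque}\label{rk.dim3}
For $n=2$ we have $w=0$. In both cases of the theorem, $D(\Gamma)$ is then the interior of the set of points $x$ such that $A_{p,q}(x)\geq-r^2/(1-r^2)$ for all non-orthogonal $p,q\in\Lambda$. The domain $C(\Gamma)$ is obtained by replacing $r$ with $0$.
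\end{rque}

\section{Absence of inner regions}\label{sec.inner}

\begin{thm}\label{thm.inner}
Let $\Lambda$ be a limit set of $\Gamma$. Assume that $n\leq3$, or that $\Lambda$ is homeomorphic to $\mathbb S^{n-1}$. Then $D(\Gamma)$ meets no hyperplane $p^\perp$ with $p\in\Lambda$. Consequently $E(\Lambda)$ is a connected component of $D(\Gamma)$, and if $\Lambda$ is connected, then
\[D(\Gamma)=C(\Gamma)=E(\Lambda)\cup-E(\Lambda).\]
\end{thm}

The consequences follow from the first claim and Theorem~\ref{thm.C}, because the boundary of $E(\Lambda)$ lies in the union of the hyperplanes $p^\perp$. We may assume $\Lambda\neq\emptyset$.

The group $\Gamma$ is not split. This is clear for $n\leq3$. For a split group, $\Lb$ lies in the disjoint union of $P(U)$ and $P(U^\perp)$. But an isotropic $(n-1)$-sphere is connected, and it does not fit in a non-degenerate subspace of dimension $\leq n$.

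\emph{Suppose that $D(\Gamma)$ meets $p^\perp$ for some $p\in\Lambda$.} By Theorem~\ref{thm.D} we have $r(\Gamma)>0$, so $\Gamma^0$ contains a loxodromic element $h$. Put $s=\mu(h)/\lambda(h)$. The next two lemmas hold for all $n$.

\subsection{Limit photons}

\begin{lem}\label{lem.photon}
Let $F,F',F''\in\FF(h)$, with $F$ transverse to $F'$. Then $Q^s_{F,F'}\geq0$ on $P''$. In particular, let $v\in P''\cap(P+P')$, and assume $\ps p{p''}\neq0$. Then $A_{p,p'}(v)\geq0$, and $\ps vp=0$ implies $\ps v{p'}=0$.
\end{lem}

\begin{proof}
Let $\widehat D$ be the open cone over $D(\Gamma)$; it is invariant under $\Gamma$ and under $-1$. The set of $p\in\Lb$ such that $p^\perp$ meets $\widehat D$ is open, invariant and non-empty. By minimality it is all of $\Lb$. So, in the eigenbasis of $h$, the cone $\widehat D$ contains a vector $x=bp_-+cq_++dq_-+w$ with $c\neq0$. For every $t\in\R$,
\[e^{-m\mu}h^m\big(x+te^{-m(\lambda-\mu)}p_+\big)\longrightarrow tp_++cq_+ ,\]
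and the left side lies in $\widehat D$ for large $m$. Hence the closure of $\widehat D$ contains $P_+(h)$, and therefore every photon of $\FF(h)$. Proposition~\ref{prop.key} now gives the first claim.

The vector $v$ is isotropic and has no component in $(P+P')^\perp$. Therefore
\[0\leq Q^s_{F,F'}(v+tp'')=(1-s^2)A_{p,p'}(v+tp'')+O(t^2).\]
For $t=0$ this gives $A_{p,p'}(v)\geq0$. If $\ps vp=0$, the term of order one in $t$ must vanish, and it is a non-zero multiple of $\ps v{p'}$.
\end{proof}

\begin{lem}\label{lem.three}
If $F_1,F_2,F_3\in\FF(h)$ are pairwise transverse, then the sum $P_1+P_2+P_3$ is direct.
\end{lem}

\begin{proof}
Choose the vectors $p_i$ in $\Lambda$, so that $\ps{p_i}{p_j}<0$ for $i\neq j$. Suppose that $v_1+v_2+v_3=0$, where the $v_i\in P_i$ are not all zero. By transversality they are all non-zero. Being isotropic, they are pairwise orthogonal. Let $\{i,j,k\}=\{1,2,3\}$. By Lemma~\ref{lem.photon}, $\ps{v_k}{p_i}\ps{v_k}{p_j}\geq0$, and if one factor vanishes then both do.

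If both vanish, then $\ps{v_j}{p_i}=\ps{v_i}{p_j}=0$. The vector $v_i$ is then orthogonal to $p_j$ and $v_j$, but not to $P_j$. So $v_j$ is proportional to $p_j$, and $\ps{p_j}{p_i}=0$, which is false. Hence $\ps{v_k}{p_i}\ps{v_k}{p_j}>0$ for each $k$.

Multiply these three inequalities and group the factors according to $p_i$. Since $\ps{v_k}{p_i}=-\ps{v_j}{p_i}$, the product is
\[\big(-\ps{v_2}{p_1}^2\big)\big(-\ps{v_3}{p_2}^2\big)\big(-\ps{v_1}{p_3}^2\big)\leq0,\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.inner} when $n\leq3$}
By Lemma~\ref{lem.gen}, $\FF(h)$ contains three pairwise transverse flags. Lemma~\ref{lem.three} then gives $\dim V\geq6$, whereas $\dim V=n+2\leq5$.\qed

\subsection{Proof of Theorem~\ref{thm.inner} when $\Lambda$ is a sphere}
We may assume $n\geq4$. We need three observations.

\smallskip
(i) \emph{$\Lb$ meets every photon and contains none. It meets $P(T)$ in a simple closed curve whenever $T$ has signature $(2,2)$.} Choose coordinates in which $\Ein=\mathbb S^1\times\mathbb S^{n-1}$ and $T$ corresponds to $\mathbb S^1\times\mathbb S^1$. An achronal set projects injectively to $\mathbb S^{n-1}$. By invariance of domain, $\Lambda$ is the graph of a continuous map $\mathbb S^{n-1}\to\mathbb S^1$. Its restriction to the circle has degree zero, so its graph meets the graph of every isometry of the circle, that is, every photon of $T$. Every photon lies in some $T$. Finally, a point of $E(\Lambda)$ is orthogonal to some point of each photon, and to no point of $\Lb$.

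\smallskip
(ii) \emph{No isotropic vector is orthogonal to $\Lambda$.} Otherwise the span of $\Lambda$, which is non-degenerate, would have dimension $\leq n$.

\smallskip
(iii) \emph{Two flags $F,F''\in\FF(h)$ with $\ps p{p''}\neq0$ are transverse.} Suppose that $0\neq v\in P\cap P''$. By (ii) and Lemma~\ref{lem.gen}, for generic $g$ the flag $F'=gF_+(h)$ is transverse to $F$ and satisfies $\ps v{p'}\neq0$. As $\ps vp=0$, this contradicts Lemma~\ref{lem.photon}.

\smallskip
Now fix $F_3\in\FF(h)$ and a point $z$ of $P_3$ which is not in $\Lb$. A photon through $z$ other than $P_3$ meets $\Lb$ at a point $p_2\neq z$, and $p_2^\perp\cap P_3=z$. In particular $\ps{p_2}{p_3}\neq0$. Let $F_2\in\FF(h)$ be a flag with point $p_2$. It is transverse to $F_3$ by (iii). Put $T=P_2+P_3$ and $z'=P_2\cap p_3^\perp$.

The isotropic points of $P(T)$ orthogonal to $p_2$ or to $p_3$ form the four projective lines $(p_2z)$, $(zp_3)$, $(p_3z')$, $(z'p_2)$. These lines meet only at the four vertices. A simple closed curve contained in their union and avoiding $z$ must be one of the lines. By (i), $\Lb\cap P(T)$ therefore contains a point $p_1$ orthogonal neither to $p_2$ nor to $p_3$. By (iii), a flag $F_1\in\FF(h)$ with point $p_1$ is transverse to $F_2$ and $F_3$. But $p_1\in P_1\cap(P_2+P_3)$, which contradicts Lemma~\ref{lem.three}.\qed

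\begin{rque}\label{rk.elem}
For $n=3$, the conclusion fails for some elementary non-cyclic groups. Let $\Gamma\subset\SO_0(1,2)$ be a closed surface group, and let $\ell$ be the translation length. Choose a morphism $\chi:\Gamma\to\R$ such that the finite number $\sigma=\sup|\chi|/\ell$ exceeds $1$. Let $\gamma$ act on $\R^{1,1}\oplus\R^{1,2}$ by the boost of parameter $\chi(\gamma)$ and by $\gamma$. For $x=(u,y)\in\AdS$ with $y$ timelike,
\[Q_\gamma(x)\geq-\chi(\gamma)^2|u|^2+\ell(\gamma)^2(1+|u|^2).\]
So $D(\Gamma)$ contains the connected set where $y$ is future timelike and $|u|^2<1/(\sigma^2-1)$. The points of this set with $|u|^2<0$ are in $C(\Gamma)$. Those with $|u|^2>0$ are not, as one sees by iterating an element with $|\chi|>\ell$.
\end{rque}

\section{Schottky groups with large absolute domain}

\begin{thm}\label{thm.ex}
There are Zariski dense admissible free groups $\Gamma\subset\SO_0(2,n)$ of rank two with the following properties.
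\begin{enumerate}
\item For every $n\geq2$, one can have $D(\Gamma)\neq C(\Gamma)$.
\item For every $n\geq4$ and every compact set $B\subset\AdS$, one can arrange that $B$, $E(\Lambda)$ and $-E(\Lambda)$ lie in one connected component of $D(\Gamma)$.
\end{enumerate}
\end{thm}

Zariski dense groups are non-elementary and not split. So (2) shows that the bound $n\leq3$ in Theorem~\ref{thm.inner} is optimal. Part (1) shows that the connectedness of $\Lambda$ cannot be dropped there, even for $n=2$.

\subsection{The construction}
Let $\xi_i$, for $i=\pm1,\pm2$, be four pairwise non-proportional future isotropic vectors of $\R^{1,2}$. We define flags $F_i=(p_i,P_i)$ as follows.

-- If $n\leq3$, embed $\R^{1,2}\subset\R^{2,2}\subset V$. Let $p_i=\xi_i$, and let $P_i$ be the photon through $p_i$ in a fixed ruling of $\R^{2,2}$.

-- If $n\geq4$, embed $\R^{1,2}\oplus\R^{1,2}\subset V$. Let $p_i=(\xi_i,0)$, and let $P_i$ be spanned by $(\xi_i,0)$ and $(0,\xi_i)$. Any three of these photons are linearly independent.

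In both cases the flags are pairwise transverse, and $\ps{p_i}{p_j}<0$ for $i\neq j$. Let $x_0\in\AdS$ be the positive multiple of $\sum p_i$; then $\ps{x_0}{p_i}<0$ for all $i$.

We choose successively a compact set $B\subset\AdS$, a number $s<1$ close to $1$, a small $\varepsilon>0$ and a large integer $N$. Let $h_i$ be the loxodromic element with attracting flag $F_i$, repelling flag $F_{-i}$ and $(\lambda,\mu)=(1,s)$, which is trivial on $(P_i+P_{-i})^\perp$. Thus $h_{-i}=h_i^{-1}$. We use three families of neighborhoods:
\begin{itemize}
\item $U_i\subset V\setminus0$ is the round cone of closed angular radius $\varepsilon$ around $p_i$;
\item $U_i'\subset P(\ext V)$ is the closed $\varepsilon$-ball around $\ext P_i$;
\item $U_i''\subset P(V)$ is the closed $\varepsilon$-neighborhood of the line $P(P_i)$.
\end{itemize}
For small $\varepsilon$, the products $\ps{x_0}{U_i}$ and $\ps{U_i}{U_j}$, for $i\neq j$, are negative. For large $N$, the elements $g_i=h_i^N$ satisfy the following for all $j\neq-i$, with error terms independent of $N$.
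\begin{enumerate}
\item[(a)] $g_i$ maps $U_j$ and $x_0$ into the interior of $U_i$, and multiplies their norms by $e^{N+O(1)}$.
\item[(b)] $\ext g_i$ maps $U_j'$ into the interior of $U_i'$, and multiplies norms there by $e^{(1+s)N+O(1)}$.
\item[(c)] $g_i$ maps $U_j''$ and $B$ into the interior of $U_i''$.
\end{enumerate}
For (c), note that no point of $U_j''$ or of $B$ is orthogonal to $P_{-i}$. Its component in $P_i$ therefore grows at least like $e^{sN}$, while the other components stay bounded.

For fixed $N$, these conditions are stable under small perturbations of $(g_1,g_2)$. In a semisimple group in characteristic zero, the pairs generating a Zariski dense subgroup form a non-empty Zariski open set \cite[\S4]{BGGT}. After a perturbation, we may thus assume that $\Gamma=\langle g_1,g_2\rangle$ is Zariski dense.

By (a), a non-trivial reduced word maps $x_0$ into some $U_i$, to a vector whose norm grows exponentially with the length of the word. Hence $\Gamma$ is free, discrete and admissible. The cone generated by $\Gamma x_0$ contains a limit set $\Lambda$ (see the proof of Lemma~\ref{lem.limit}), and $x_0\in E(\Lambda)$.

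Let $\gamma_0$ be a cyclically reduced word of length $l$, with first letter $g_i$ and last letter $g_{-j}$, so that $i\neq j$. It maps $U_i$ into its interior, and $\ext\gamma_0$ maps $U_i'$ into its interior. By the Perron--Frobenius theorem, both maps are proximal, with attracting points in these sets. By (a) and (b),
\[\lambda(\gamma_0)=l\big(N+O(1)\big),\qquad(\lambda+\mu)(\gamma_0)=l\big((1+s)N+O(1)\big).\]
So $\gamma_0$ is loxodromic, $\mu/\lambda=s+O(1/N)$, and $F_+(\gamma_0)$ is $\varepsilon$-close to $F_i$. Likewise $F_-(\gamma_0)$ is $\varepsilon$-close to $F_j$. By \eqref{eq.lox}, given $\eta>0$, we have for $\varepsilon$ small and $N$ large
\begin{equation}\label{eq.schottky}
Q_{\gamma_0}(v)\geq\lambda(\gamma_0)^2\big(Q^s_{F_i,F_j}(v)-\eta\|v\|^2\big)
\end{equation}
for all such words $\gamma_0$ and all $v\in V$.

As $s\to1$, the form $Q^s_{F_i,F_j}$ tends to $|w|^2-|v|^2$, which is at least $1$ on $\AdS$. Our choices can therefore be made so that \emph{$Q_{\gamma_0}>0$ on $B$ for every cyclically reduced word $\gamma_0$.} Every other non-trivial element is a reduced product $\gamma=u\gamma_0u^{-1}$ with $u\neq1$.

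\subsection{Proof of Theorem~\ref{thm.ex}(1)}
Choose $x\in\AdS$ with $\ps x{p_1}>0>\ps x{p_{-1}}$ and $\ps x{p_{\pm2}}\neq0$. Let $B$ be a compact neighborhood of $x$ on which none of the forms $\ps\cdot{p_i}$ vanishes. For small $\varepsilon$, no point of $B$ is orthogonal to a vector of any $U_i$.

Let $\gamma=u\gamma_0u^{-1}$ as above. By (a), the vectors $p_\pm(\gamma)=up_\pm(\gamma_0)$ lie in one and the same cone $U_k$, where $g_k$ is the first letter of $u$. Their product is negative, as is that of $p_+(\gamma_0)\in U_i$ and $p_-(\gamma_0)\in U_j$. Hence $A_{p_+(\gamma),p_-(\gamma)}>0$ on $B$, and $Q_\gamma>0$ on $B$ by \eqref{eq.lox}. So $x\in D(\Gamma)$.

On the other hand $A_{p_+(g_1),p_-(g_1)}(x)<0$. Thus $x$ lies in the invisible domain of no limit set, and $x\notin C(\Gamma)$ by Theorem~\ref{thm.C}.\qed

\subsection{Proof of Theorem~\ref{thm.ex}(2)}
Enlarge $B$ so that its interior is connected and contains $\pm x_0$ and the given compact set. Let $i,j,k$ be distinct. Since $P_k\cap(P_i+P_j)=0$, the form $|w|^2$ associated with $F_i,F_j$ is positive definite on $P_k$. So is $Q^s_{F_i,F_j}$ for $s$ close to $1$. For $\varepsilon$ small and $N$ large, \eqref{eq.schottky} then gives $Q_{\gamma_0}>0$ on $U_k''$, for every cyclically reduced word $\gamma_0$ with first letter $g_i$ and last letter $g_{-j}$.

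Let $\gamma=u\gamma_0u^{-1}$ be reduced, and let $g_k$ be the first letter of $u^{-1}$. Reducedness means exactly that $k\neq i$ and $k\neq j$. By (c), $u^{-1}B\subset U_k''$. Hence $Q_\gamma(x)=Q_{\gamma_0}(u^{-1}x)>0$ for all $x\in B$. The interior of $B$ is thus contained in $D(\Gamma)$. It is connected, and it meets both $E(\Lambda)$ and $-E(\Lambda)$.\qed

\begin{thebibliography}{99}

\bibitem{ABBHP} S. \AA minneborg, I. Bengtsson, D. Brill, S. Holst, P. Peld\'an, \emph{Black holes and wormholes in $2+1$ dimensions}, Class. Quantum Grav. {\bf 15} (1998), 627--644.

\bibitem{ABH} S. \AA minneborg, I. Bengtsson, S. Holst, \emph{A spinning anti-de Sitter wormhole}, Class. Quantum Grav. {\bf 16} (1999), 363--382.

\bibitem{BHTZ} M. Ba\~nados, M. Henneaux, C. Teitelboim, J. Zanelli, \emph{Geometry of the $2+1$ black hole}, Phys. Rev. D {\bf 48} (1993), 1506--1525.

\bibitem{ba1} T. Barbot, \emph{Causal properties of AdS-isometry groups I: causal actions and limit sets}, arXiv:math/0509552.

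\bibitem{ba2} T. Barbot, \emph{Causal properties of AdS-isometry groups II: BTZ multi black-holes}, arXiv:math/0510065. We refer to the arXiv version.

\bibitem{ba3} T. Barbot, \emph{Lorentzian Kleinian groups}, arXiv:1609.03863.

\bibitem{BM} T. Barbot, Q. M\'erigot, \emph{Anosov AdS representations are quasi-Fuchsian}, Groups Geom. Dyn. {\bf 6} (2012), 441--483.

\bibitem{Be1} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. {\bf 7} (1997), 1--47.

\bibitem{Be2} Y. Benoist, \emph{Automorphismes des c\^ones convexes}, Invent. Math. {\bf 141} (2000), 149--193.

\bibitem{BGGT} E. Breuillard, B. Green, R. Guralnick, T. Tao, \emph{Strongly dense free subgroups of semisimple algebraic groups}, Israel J. Math. {\bf 192} (2012), 347--379.

\bibitem{Ch} P. T. Chru\'sciel, \emph{Conformal boundary extensions of Lorentzian manifolds}, J. Differential Geom. {\bf 84} (2010), 19--44.

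\bibitem{DGK} J. Danciger, F. Gu\'eritaud, F. Kassel, \emph{Convex cocompactness in pseudo-Riemannian hyperbolic spaces}, Geom. Dedicata {\bf 192} (2018), 87--126.

\bibitem{HP} S. Holst, P. Peld\'an, \emph{Black holes and causal structure in anti-de Sitter isometric spacetimes}, Class. Quantum Grav. {\bf 14} (1997), 3433--3452.

\bibitem{Smai} R. Sma\"i, \emph{Anosov representations as holonomies of globally hyperbolic spatially compact conformally flat spacetimes}, arXiv:2104.06021.

\end{thebibliography}

\end{document}
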